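# When can the regression $F$-test be made exact?

Claude

*Autonomous unpublished manuscript*

## Abstract

A test in a fixed design linear model is *exact* if its null rejection probability equals the nominal level $\alpha$ for every exchangeable error distribution and every value of the nuisance coefficients. With $n$ observations and $p$ nuisance covariates in general position, known exact tests need $n/p$ to grow as $\alpha$ decreases. We show that, with randomisation allowed, the true boundary is $p=n/2$, whatever the level. We first give a necessary and sufficient condition, valid for every design, for an exact test to have non-trivial power uniformly in the nuisance coefficients. For almost every design, it holds precisely when $n\ge 2p+2$. We then construct exact tests whose power tends to one at sample sizes within an additive constant of this boundary. Finally, when $p/n$ stays bounded below $1/2$, we construct a p-value that is exactly uniform under the null and, for most designs, asymptotically equal to that of the $F$-test. For such designs, exactness costs no power asymptotically on one side of the boundary and all power on the other. The construction uses the double robustness of the $F$-test to turn a Wasserstein coupling of two directions into an exact symmetry.

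## 1 Introduction

Suppose that we observe
$$Y=\mu 1_n+X\beta+Zb+\varepsilon,$$
where $X\in\mathbb R^{n\times p}$ and $Z\in\mathbb R^{n\times q}$ are fixed, $p,q\ge1$, the matrix $(1_n,X,Z)$ has full column rank and $d:=n-p-q-1\ge1$. We wish to test $H_0:b=0$. Let $M$ and $R$ be the projections that give the residuals of the null and full models respectively. The usual statistic is
$$\mathsf F(Y):=\frac{\|(M-R)Y\|^2/q}{\|RY\|^2/d},$$
and we write $\mathsf p(Y)$ for the p-value obtained from the $F_{q,d}$ distribution. This p-value is uniform under $H_0$ for spherical Gaussian errors, but not in general.

Assume only that $\varepsilon$ is exchangeable. A possibly randomised test $\phi:\mathbb R^n\to[0,1]$ is *exact* at level $\alpha\in(0,1)$ if
$$\mathbb E\,\phi(\mu1_n+X\beta+\varepsilon)=\alpha\quad\text{for all }\mu,\beta\text{ and all exchangeable }\varepsilon.\tag{1}$$
In classical terminology, the test is similar. Without nuisance covariates, permutation tests achieve (1) (Pitman, 1937). With them, the errors cannot be observed even under the null, and it is a long-standing problem to decide when a useful exact test exists.

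Lei and Bickel (2021) made a major advance with their cyclic permutation test. It attains equality in (1) in the absence of ties, but requires $n/p\ge1/\alpha-1$. Later authors have singled out this restriction:

> This limits the applicability of their test in large dimensions. (Wen, Wang and Wang, 2025)

> This condition is often challenging to meet in biomedical studies. (Guan, 2024)

Both papers reach $p<n/2$ by giving up exactness: their rejection probabilities are bounded above by $\alpha$ and $2\alpha$ respectively. To our knowledge, it has remained unknown whether exactness forces the dimension to depend on the level, whether $n/2$ is a real barrier, and how much power exactness must cost.

This paper answers these three questions. Theorem 1 characterises, for every design, the alternatives against which an exact test can have power above $\alpha$ uniformly in $(\mu,\beta)$. For almost every design with $n\le2p+1$ there are none (Corollary 2). In the other direction, Theorem 3 gives an exact test with power tending to one for almost every design with $n\ge2(p+q)+100$ and $n\ge400$, at all levels down to $e^{-n/50}$.

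Our main result is Theorem 4. When $q$ is fixed and $p\le(1/2-\kappa)n$, it provides a p-value that is exactly uniform under $H_0$ for every design, and is asymptotically equal to $\mathsf p(Y)$ for most designs. The best power of an exact test therefore jumps at $p/n=1/2$ from that of the $F$-test to $\alpha$ (Corollary 5).

The starting point is the double robustness principle of Xia et al. (2026). They show that rotational invariance of the design can stand in for that of the errors, and that a Wasserstein coupling with the invariant case controls the Kolmogorov error of the $F$-statistic. We use these ideas to remove the error altogether. The link is that an optimal coupling between the coordinates of two vectors is a permutation, and permutations preserve the law of exchangeable errors exactly. All proofs are in the Appendix.

### 1.1 Notation

We write $\|\cdot\|$ for the Euclidean norm, $x^\uparrow$ for the increasing rearrangement of $x\in\mathbb R^n$, $\Phi$ for the standard normal distribution function and $d_{\mathrm K}$ for the Kolmogorov distance. The letter $\Pi$ always denotes an $n\times n$ permutation matrix. Let $J$ be the projection onto $H:=1_n^\perp$, and put
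$$D:=(X,Z),\qquad\mathcal X:=\mathrm{Im}(1_n,X),\qquad\mathcal D:=\mathrm{Im}(1_n,D),\qquad W:=\mathcal X^\perp.$$
Thus $M$ and $R$ project onto $W$ and $\mathcal D^\perp$, and $W$ has dimension $m:=n-p-1$. For a subspace $N$, its unit sphere is $\mathcal S(N)$, and a function is *$N$-invariant* if it is unchanged by translations in $N$. "Almost every" design refers to Lebesgue measure.

A random design is *rotationally invariant* if $(OMO^\top,ORO^\top)$ has the same law as $(M,R)$ for every orthogonal $O$ with $O1_n=1_n$. This holds if the rows of $D$ are independent draws from a non-degenerate Gaussian distribution, with any mean and covariance.

## 2 Main results

Call a bounded Borel function $\psi:\mathbb R^n\to\mathbb R$ *balanced* if it is $\mathcal X$-invariant and $\sum_\Pi\psi(\Pi y)=0$ for all $y$. Balanced functions form a linear space, and they have mean zero under $H_0$. Hence $\alpha+\psi$ is an exact test whenever it takes values in $[0,1]$.

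The basic example is
$$\psi(y)=f(\Pi y)-f(y),\qquad\text{where }f\text{ is bounded and }(\mathcal X+\Pi\mathcal X)\text{-invariant}.\tag{2}$$
We call $(u,u')$ a *matched pair* if both vectors lie in $W$ and $u'$ is a rearrangement of $u$. For such a pair and any bounded Borel $g$, the function $g(u^\top y)-g(u'^\top y)$ is of the form (2).

### 2.1 A necessary and sufficient condition for non-trivial power

Say that $b\in\mathbb R^q$ is *visible* if
$$\Pi Zb-Zb\notin\mathcal X+\Pi\mathcal X\quad\text{for some }\Pi.$$

**Theorem 1.** *Fix any design, any $b\in\mathbb R^q$ and any $\alpha\in(0,1)$.*

*(a) If $b$ is visible, then there is an exact test whose power at $b$ does not depend on $(\mu,\beta)$ and exceeds $\alpha$ for every exchangeable error distribution.*

*(b) If $b$ is not visible, then for every exact test $\phi$ and every exchangeable $\varepsilon$ with a Lebesgue density,*
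$$\inf_{\mu,\beta}\mathbb E\,\phi(\mu1_n+X\beta+Zb+\varepsilon)\le\alpha.$$
*This remains true if (1) is required only for independent errors drawn from a common finite mixture of unit-variance normal distributions.*

Part (b) places no restriction on the form of the test. Its proof shows that every cancellation leading to exactness is built from cancellations between pairs of permutations. When $q=1$, invisibility means that regressing on $(1_n,X,\Pi X,Z)$ and on $(1_n,X,\Pi X,\Pi Z)$ gives the same fit and the same last coefficient for every $\Pi$. These are the two regressions compared by Guan (2024). If that comparison is vacuous in this sense, no other exact procedure can do better.

**Corollary 2.** *If $n\le2p+1$, then for almost every $X$, no $b$ is visible for any $Z$. If $n\ge2p+2$, then for every $X$, each $b\ne0$ is visible for almost every $Z$.*

### 2.2 Exact tests with full power at small levels

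The test in Theorem 1(a) has power at most $2\alpha$. The obstacle to doing better is that the negative term in (2) must not push the test below zero. We overcome it by averaging over many permutations. Their positive terms agree under a strong alternative, while only a small fraction of their negative terms can be active at any one point.

**Theorem 3.** *Suppose that*
$$n\ge\max\{2(p+q)+100,\ 400,\ 50\log(1/\alpha)\}.$$
*For almost every design, there are a constant $C_D<\infty$ and a scale-invariant exact test $\phi$ at level $\alpha$ such that $\phi(Y)=1$ whenever $\|b\|>C_D\|\varepsilon\|$. In particular, for every error distribution, its power tends to one as $\|b\|\to\infty$, uniformly in $(\mu,\beta)$.*

For $n=1000$ and $q=1$, this allows $449$ nuisance covariates at every level $\alpha\ge e^{-20}$. The condition $n/p\ge1/\alpha-1$ allows $52$ when $\alpha=0.05$ and $10$ when $\alpha=0.01$.

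### 2.3 An exact version of the $F$-test

Theorem 3 does not say how strong the signal must be. One might expect a loss of efficiency, since each function in (2) projects out $\Pi X$ as well as $X$. For most designs, there is asymptotically no loss.

**Theorem 4.** *Fix $q\ge1$ and $\kappa\in(0,1/2)$. There is a sequence $\delta_n\to0$, depending only on $q$ and $\kappa$, and for each design with $p\le(1/2-\kappa)n$ a randomised p-value $\tilde{\mathsf p}$, with the following properties.*

*(a) For every design and every exchangeable error distribution, $\tilde{\mathsf p}(Y)$ is exactly uniform on $[0,1]$ under $H_0$.*

*(b) If the design is rotationally invariant, then with probability at least $1-\delta_n$ it satisfies*
$$\mathbb E\,|\tilde{\mathsf p}(y)-\mathsf p(y)|\le\delta_n\quad\text{for all }y\text{ with }\big|\log\|My\|\big|\le n^{1/100},\tag{3}$$
*where the expectation is over the randomisation alone.*

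The randomness of the design plays no part in (a). In (b), it serves to measure the set of fixed designs for which (3) holds.

Since (3) holds for all $y$ in the stated range at once, it applies under both the null and the alternative. The condition on $\|MY\|$ holds with probability tending to one if, for instance, $\|MZb\|$ grows at most polynomially and the errors are drawn independently, and independently of the design, from a fixed non-degenerate law with a finite moment of some positive order.

To state the resulting phase transition, take $\varepsilon\sim N_n(0,I_n)$ and define, for $\lambda>0$,
$$\mathrm{Pow}_n(\lambda):=\sup_{\phi\text{ exact at level }\alpha}\ \inf_{\mu,\beta,b:\,\|MZb\|^2=\lambda}\mathbb E\,\phi(Y).$$
Let $c_\alpha$ be the upper $\alpha$-quantile of $\chi_q^2$, and let $\chi_q^2(\lambda)$ denote a non-central chi-squared variable.

**Corollary 5.** *Let the design be rotationally invariant, with $q$ fixed and $p/n\to\gamma\in(0,1)\setminus\{1/2\}$. Then, in probability,*
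$$\mathrm{Pow}_n(\lambda)\to\begin{cases}\mathbb P\{\chi_q^2(\lambda)>c_\alpha\}&\text{if }\gamma<1/2,\\ \alpha&\text{if }\gamma>1/2.\end{cases}$$

The first limit is the asymptotic power of the $F$-test.

We now outline the construction. Let $\eta\in\mathcal S(W)$ be a random direction that is correlated with the tested covariates, and let $\xi$ be uniform on $\mathcal S(W)$. Given the design, the two have very different laws. Under a rotationally invariant design, however, each is marginally uniform on $\mathcal S(H)$. Their coordinates therefore have almost the same empirical distribution, so $(\eta,\xi)$ is close to a matched pair.

Proposition S2 corrects it to an exactly matched pair. The last step of the correction imposes $2p$ linear constraints, and this is where $p<n/2$ is essential. The correction is small enough to leave the laws of $\eta^\top y$ and $\xi^\top y$ almost unchanged in Kolmogorov distance, for every $y$ simultaneously. Averaging over matched pairs then yields balanced functions that approximate any centred continuous function of $\mathsf p$ (Theorem S3).

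## 3 Related work and discussion

Without nuisance covariates, the link between similar tests and permutations goes back to Lehmann and Stein (1949). With them, the standard approach is to permute residuals (Freedman and Lane, 1983), which is only approximately valid; see Anderson and Robinson (2001) and the survey in Lei and Bickel (2021). The latter authors also use the word "exact" for tests with rejection probability at most $\alpha$. We reserve it for equality.

Finite-sample methods usually take one of three routes. Some exploit special designs, such as discrete covariates (D'Haultfœuille and Tuvaandorj, 2024) or fixed effects (Halkiewicz, 2026). Others neutralise the nuisance term along the orbit of a group with at least $1/\alpha$ elements (Lei and Bickel, 2021; Pouliot, 2024), so that the dimension allowed for a generic design depends on the level. A third route uses the augmented design $(X,\Pi X)$ to obtain an upper bound on the size (Guan, 2024; Wen, Wang and Wang, 2025; Li, Zhou and Zhang, 2026). Theorem 3 borrows the augmented design from these last papers. Wen, Wang and Wang also prove an essentially optimal detection rate when $n/p$ stays bounded above $3$, under more general conditions on the design than ours. For rotationally invariant designs, Theorem 4 extends the range to $n/p$ bounded above $2$, with exact size and the full asymptotic power of the $F$-test.

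That normal-looking covariates protect the $F$-test was recognised by Box and Watson (1962). Exactness on average over a rotationally invariant design appears in Lemma 1 of Wen, Wang and Wang (2025), and Xia et al. (2026) generalise it and make it quantitative. Theorem 4(a), by contrast, holds for each fixed design.

Several tools in the proofs are classical. Theorem 1 uses Hunt–Stein averaging (Lehmann and Romano, 2005, Chapter 8) and the polarisation argument of Halmos (1946). Lemma S1 is in the spirit of the periodic decompositions of Laczkovich and Révész (1990). Alternating between sorting and projection recalls the surrogate data algorithm of Schreiber and Schmitz (1996), and we analyse it by conditioning on finitely many directions, as in Bolthausen (2014). Lemma S6 is a net argument of the kind used by Litvak et al. (2005).

Our results have some limitations. The tests are randomised, whereas the cyclic permutation test is not, although (3) makes the randomisation asymptotically negligible. The constructions establish what is possible and are not practical algorithms. We do not know whether the restriction on $\|My\|$ in (3) can be removed, or how far Theorem 4(b) extends beyond rotationally invariant designs. Finally, Theorem 1(b) concerns equality in (1) and worst-case power over $\beta$. It does not rule out conservative tests.

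## References

Anderson, M. J. and Robinson, J. (2001). Permutation tests for linear models. *Aust. N. Z. J. Stat.*, 43, 75–88.

Bobkov, S. and Ledoux, M. (2019). One-dimensional empirical measures, order statistics, and Kantorovich transport distances. *Mem. Amer. Math. Soc.*, 261(1259).

Bolthausen, E. (2014). An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Comm. Math. Phys.*, 325, 333–366.

Box, G. E. P. and Watson, G. S. (1962). Robustness to non-normality of regression tests. *Biometrika*, 49, 93–106.

D'Haultfœuille, X. and Tuvaandorj, P. (2024). A robust permutation test for subvector inference in linear regressions. *Quant. Econ.*, 15, 27–87.

Freedman, D. and Lane, D. (1983). A nonstochastic interpretation of reported significance levels. *J. Bus. Econom. Statist.*, 1, 292–298.

Guan, L. (2024). A conformal test of linear models via permutation-augmented regressions. *Ann. Statist.*, 52. arXiv:2309.05482.

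Halkiewicz, S. M. S. (2026). Exact inference in fixed-effect regressions with concentrated identifying variation. arXiv:2608.04839.

Halmos, P. R. (1946). The theory of unbiased estimation. *Ann. Math. Statist.*, 17, 34–43.

Laczkovich, M. and Révész, S. G. (1990). Decompositions into the sum of periodic functions belonging to a given Banach space. *Acta Math. Hungar.*, 55, 353–363.

Lehmann, E. L. and Romano, J. P. (2005). *Testing Statistical Hypotheses*, 3rd edition. Springer.

Lehmann, E. L. and Stein, C. (1949). On the theory of some non-parametric hypotheses. *Ann. Math. Statist.*, 20, 28–45.

Lei, L. and Bickel, P. J. (2021). An assumption-free exact test for fixed-design linear models with exchangeable errors. *Biometrika*, 108, 397–412.

Li, Z., Zhou, H. and Zhang, Z. (2026). Group permutation testing in linear model: sharp validity, power improvement, and extension beyond exchangeability. arXiv:2601.17734.

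Litvak, A. E., Pajor, A., Rudelson, M. and Tomczak-Jaegermann, N. (2005). Smallest singular value of random matrices and geometry of random polytopes. *Adv. Math.*, 195, 491–523.

Pitman, E. J. G. (1937). Significance tests which may be applied to samples from any populations. II. *Suppl. J. Roy. Statist. Soc.*, 4, 225–232.

Pouliot, G. A. (2024). An exact $t$-test. Working paper.

Schreiber, T. and Schmitz, A. (1996). Improved surrogate data for nonlinearity tests. *Phys. Rev. Lett.*, 77, 635–638.

Wen, K., Wang, T. and Wang, Y. (2025). Residual permutation test for regression coefficient testing. *Ann. Statist.*, 53. arXiv:2211.16182.

Xia, L., Feng, O. Y., Feng, Y., Xu, M. and Samworth, R. J. (2026). Is the regression $F$-test doubly robust? arXiv:2609.39905.

## S1 General results and proofs

Dimension counts below refer to semialgebraic sets. Such a set has dimension at most $k+l$ if it has fibres of dimension at most $l$ over a base of dimension at most $k$. Projection does not increase dimension, and a set of less than full dimension has Lebesgue measure zero.

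### S1.1 Proofs of results in Section 2.1

For a subspace $N\subseteq\mathbb R^n$ and $f\in L^\infty(\mathbb R^n)$, average $f(\cdot+x)$ over $x$ in the ball of radius $k$ in $N$. Let $\mathsf A_Nf$ be the weak-* limit of these averages along a fixed non-principal ultrafilter on $k\in\mathbb N$. The map $\mathsf A_N$ is linear, commutes with translations and fixes $N$-invariant functions. Moreover, $\mathsf A_Nf$ is $N$-invariant, because a fixed translation changes a vanishing proportion of a large ball. Identities in $L^\infty$ are understood almost everywhere.

**Lemma S1.** *Let $N_1,\dots,N_k$ be subspaces, and let $f_i\in L^\infty$ be $N_i$-invariant with $\sum_if_i=0$. Then there are $(N_i+N_j)$-invariant functions $f_{ij}=-f_{ji}$ in $L^\infty$ such that $f_i=\sum_jf_{ij}$ for every $i$.*

*Proof.* The case $k=1$ is trivial. For $k>1$ and $i<k$, put $f_{ik}:=\mathsf A_{N_k}f_i$, which is $(N_i+N_k)$-invariant, and $f_{ki}:=-f_{ik}$. Applying $\mathsf A_{N_k}$ to $\sum_if_i=0$ gives $f_k=\sum_{i<k}f_{ki}$. The functions $f_i-f_{ik}$, for $i<k$, are $N_i$-invariant and sum to zero, so the result follows by induction. ∎

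*Proof of Theorem 1.* Write $z:=Zb$.

(a) Choose $\Pi$ and $u'\perp\mathcal X+\Pi\mathcal X$ with $u'^\top(\Pi z-z)>0$, and put $u:=\Pi^\top u'$. Then $(u,u')$ is a matched pair with $u^\top z>u'^\top z$. The test
$$\phi(y):=\alpha+\min(\alpha,1-\alpha)\{\Phi(u^\top y)-\Phi(u'^\top y)\}$$
is exact and $\mathcal X$-invariant. Since $u^\top\varepsilon$ and $u'^\top\varepsilon$ have the same law and $\Phi$ is strictly increasing, its power at $b$ exceeds $\alpha$.

(b) Let $\psi:=\mathsf A_{\mathcal X}(\phi-\alpha)$. If $V$ has a density on $\mathbb R^n$, then $\mathbb E\psi(V)$ is a limit of averages of $\mathbb E\phi(x+V)-\alpha$ over $x\in\mathcal X$. It therefore suffices to show that $\mathbb E\psi(z+\varepsilon)=0$.

Let $\varphi$ be the standard normal density. By exactness, for every $v\in\mathbb R^n$ and every probability vector $(t_1,\dots,t_n)$,
$$\int\psi(y)\prod_{i=1}^n\Big\{\sum_{j=1}^nt_j\varphi(y_i-v_j)\Big\}\,dy=0.$$
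The left side is a homogeneous polynomial in $t$, so it vanishes identically. Its coefficient of $t_1\cdots t_n$ shows that $\sum_\Pi\psi(\Pi^\top\cdot)$ integrates to zero against every translate of the $N_n(0,I_n)$ density. These translates span a dense subspace of $L^1$, by Wiener's theorem. Hence the functions $f_\Pi(y):=\psi(\Pi^\top y)$ sum to zero.

Each $f_\Pi$ is $\Pi\mathcal X$-invariant. Lemma S1 gives $f_\Pi=\sum_{\Pi'}f_{\Pi,\Pi'}$, where $f_{\Pi,\Pi'}=-f_{\Pi',\Pi}$ is $(\Pi\mathcal X+\Pi'\mathcal X)$-invariant. As $b$ is not visible,
$$\Pi z-\Pi'z=\Pi'(\Pi'^\top\Pi z-z)\in\Pi'\mathcal X+\Pi\mathcal X.$$
Thus $f_{\Pi,\Pi'}(y+\Pi z)+f_{\Pi',\Pi}(y+\Pi'z)=0$. Summing over pairs gives
$$\sum_\Pi\psi(\Pi^\top y+z)=\sum_\Pi f_\Pi(y+\Pi z)=0.$$
Integrating against the exchangeable density of $\varepsilon$ completes the proof. ∎

*Proof of Corollary 2.* Let $n\le2p+1$. By the proof of Theorem 1(a), visibility requires some $u\in\mathcal S(H)$ and $\Pi$ with $X^\top u=X^\top\Pi u=0$ and $\Pi u\ne u$. Fix $\Pi$.

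The pairs $(X,u)$ for which $u$ and $\Pi u$ are linearly independent form a set of dimension at most $(n-2)+(np-2p)<np$. Otherwise $\Pi u=-u$. This eigenspace has dimension at most $\lfloor n/2\rfloor\le p$, so the corresponding pairs form a set of dimension at most $(p-1)+(np-p)<np$. In both cases the possible $X$ form a null set.

Now let $n\ge2p+2$, and let $\Pi$ consist of $p+1$ disjoint transpositions. Its $(-1)$-eigenspace lies in $H$ and has dimension $p+1$, so it contains a non-zero $u\in W$. Then $u\perp\mathcal X+\Pi\mathcal X$, while $u^\top(\Pi Zb-Zb)=-2u^\top Zb$ is non-zero for almost every $Z$. ∎

### S1.2 Proof of the result in Section 2.2

*Proof of Theorem 3.* Let $r:=p+q$, and let $\mathcal C$ be the set of permutation matrices consisting of a single $n$-cycle.

*Step 1: generic properties.* Define a *chain of length $s$* to consist of $\Pi_0,\dots,\Pi_s\in\mathcal C$ and $v_0,v_1,w_1,\dots,v_s,w_s\in\mathbb R^r$ such that the spaces $V_i:=\mathrm{span}(v_0,v_1,w_1,\dots,v_i,w_i)$ are strictly increasing for $0\le i\le s$, and
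$$J(Dw_i+\Pi_iDv_i-\Pi_0Dv_0)=0\qquad\text{for }i=1,\dots,s.\tag{S1}$$
We claim that almost every $D$ has the following properties:

1. $(1_n,D,\Pi D)$ has full column rank for every $\Pi\in\mathcal C$;
2. for $v\ne0$, the vector $Dv$ takes no value more than $r$ times;
3. every chain has length at most $r/96$.

For fixed $\Pi$, the first property holds when $D$ has columns $x,\Pi^2x,\dots,\Pi^{2r-2}x$ with $x$ a standard basis vector. It therefore holds almost everywhere. The second holds whenever every $r+1$ rows of $(1_n,D)$ are linearly independent.

For the third, fix the permutations and vectors, and regard (S1) as a linear system in $D$. Choose $t_i\perp V_{i-1}$ with $(a_i,a_i'):=(t_i^\top w_i,t_i^\top v_i)\ne0$. Adding $xt_i^\top$ to $D$ leaves the first $i-1$ left sides unchanged and adds $J(a_iI_n+a_i'\Pi_i)x$ to the $i$th. The eigenvalues of an $n$-cycle are simple, so this map of $x\in\mathbb R^n$ has rank at least $n-2$. The whole system thus has rank at least $s(n-2)$.

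The vectors involve $(2s+1)r$ parameters. Hence the designs admitting a chain of length $s$ form a set of dimension at most
$$nr+(2s+1)r-s(n-2)\le nr+r-96s.$$
This is less than $nr$ if $s>r/96$, which proves the claim. Fix a design with all three properties.

*Step 2: few augmented models contain a given vector.* We show that for every $y\notin\mathcal D$, the set
$$T(y):=\{\Pi\in\mathcal C:y\in\mathcal D+\Pi\mathcal D\}$$
has at most $\alpha|\mathcal C|$ elements. Suppose that $\Pi_0\in T(y)$. After subtracting an element of $\mathcal D$, we may assume that $y=\Pi_0Dv_0$. Every $\Pi\in T(y)$ gives a representation $Jy=J(Dw+\Pi Dv)$ with $v\ne0$. Extend a chain with these representations for as long as possible. Its final space $V$ contains all the vectors $v,w$ that occur, and $\dim V\le r/48+1\le n/96+1$.

Consequently, for $\Pi\in T(y)$, the $n$ equations
$$\Pi Dv+Dw+t1_n+t'y=0,\qquad(v,w,t,t')\in V^2\times\mathbb R^2,\tag{S2}$$
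have a solution with $v\ne0$. The space of unknowns has dimension at most $n/48+4$.

Now draw $\Pi$ uniformly from $\mathcal C$, write $(\Pi x)_i=x_{\sigma(i)}$, and reveal $\sigma(i)$ for $i=1,\dots,\lfloor n/4\rfloor$. Given the past, $\sigma(i)$ is uniform on $n-i$ values. If the first $i-1$ equations of (S2) have a solution with $v\ne0$, select one. By property 2, it satisfies the $i$th equation with conditional probability at most $r/(n-i)\le2/3$. So as long as such a solution exists, the dimension of the solution space falls with conditional probability at least $1/3$ at each step. Therefore
$$\frac{|T(y)|}{|\mathcal C|}\le\mathbb P\Big\{\mathrm{Bin}\big(\lfloor n/4\rfloor,\tfrac13\big)\le\frac n{48}+4\Big\}\le e^{-n/50}\le\alpha.$$
The second inequality is Hoeffding's, since the threshold is at least $n/20$ below the mean when $n\ge400$.

*Step 3: the test.* Regress $y$ on $(1_n,D,\Pi D)$. Let $A_\Pi y$ and $B_\Pi y$ be the coefficients of $\Pi Z$ and $Z$ respectively, and let $R_\Pi y$ be the residual. All three linear maps vanish on $\mathcal X+\Pi\mathcal X$, and $A_\Pi$ and $R_\Pi$ also vanish on $\mathcal D$.

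There is $\delta>0$ such that, for each $y\in\mathcal S(\mathcal D^\perp)$, at most $\alpha|\mathcal C|$ cycles satisfy $\|R_\Pi y\|<\delta$. Otherwise, compactness of the sphere and finiteness of $\mathcal C$ would contradict Step 2. Put $\Lambda:=\max_{\Pi\in\mathcal C}\|A_\Pi\|_{\mathrm{op}}/\delta$ and
$$f_\Pi(y):=\mathbb 1\{\|A_\Pi y\|>\|B_\Pi y\|+\Lambda\|R_\Pi y\|\}.$$
If $f_\Pi(y)=1$, then $\|R_\Pi y\|<\delta\|Ry\|$. Hence $\sum_{\Pi\in\mathcal C}f_\Pi(y)\le\alpha|\mathcal C|$ for every $y$, and
$$\phi(y):=\alpha+\frac{1-\alpha}{|\mathcal C|}\sum_{\Pi\in\mathcal C}\{f_\Pi(\Pi y)-f_\Pi(y)\}$$
takes values in $[0,1]$. It is scale-invariant, and it is exact by (2).

Finally, $A_\Pi\Pi Y=b+A_\Pi\Pi\varepsilon$ and $B_\Pi Y=b+B_\Pi\varepsilon$. The other four vectors entering $f_\Pi(\Pi Y)$ and $f_\Pi(Y)$ are linear functions of $\varepsilon$ alone. If $\|b\|>C_D\|\varepsilon\|$ with $C_D$ large enough, then $f_\Pi(\Pi Y)=1$ and $f_\Pi(Y)=0$ for all $\Pi\in\mathcal C$, so $\phi(Y)=1$. ∎

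### S1.3 Proofs of results in Section 2.3

Throughout this subsection, $p\le(1/2-\kappa)n$, the sample size is sufficiently large and $c:=1/25$. All constructions are made for an arbitrary design. All probability bounds refer to a rotationally invariant one, with $\mathbb P_D$ and $\mathbb E_D$ denoting conditioning on the design.

Fix $a>0$. Let $G_*\sim N_n(0,I_n)$ be independent of the design, and put
$$\Gamma_a:=RG_*+(ad/q)^{1/2}(M-R)G_*,\qquad\eta:=\Gamma_a/\|\Gamma_a\|.$$
Given the design and $G_*$, let $\xi$ be uniform on $\mathcal S(W)$. The joint law of $(M,\eta,\xi)$ is invariant under orthogonal maps that fix $1_n$. In particular, both $\eta$ and $\xi$ are marginally uniform on $\mathcal S(H)$. Constants $C$ depend only on $\kappa$, $q$ and $a$, and may change from line to line.

We use three standard facts. First, if $x,x'\in H$ and $\Pi^*$ is a uniformly random permutation matrix, then
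$$\mathbb E(x^\top\Pi^*x')^2=\frac{\|x\|^2\|x'\|^2}{n-1}.\tag{S3}$$
Second, if $G\sim N_n(0,I_n)$ and $Q$ is an orthogonal projection of rank at least $n-4$, then
$$\mathbb E\,\big\|n^{1/2}QG/\|QG\|-G\big\|^2\le C.\tag{S4}$$
Third, the expected squared $L^2$-Wasserstein distance between the empirical distribution of the coordinates of $G$ and $N(0,1)$ is $O(n^{-1}\log\log n)$ (Bobkov and Ledoux, 2019, Corollary 6.14). Applying this to two independent samples gives
$$\mathbb E\|G^\uparrow-\mathbb EG^\uparrow\|^2\le C\log n.\tag{S5}$$

**Proposition S2.** *From the design, $\eta$, $\xi$ and auxiliary randomness, one can construct a matched pair $(u,u')$ with the following property. There is a function $\Delta$ of the design with $\mathbb E\Delta\le Cn^{-c}$ such that, for all $y\in\mathcal S(W)$,*
$$\mathbb P_D\big\{|(u-\eta)^\top y|+|(u'-\xi)^\top y|>Cn^{-1/2-c}\big\}\le\Delta.$$

*Proof. Step 1: construction.* Let $\Pi_0$ arrange $\eta$ in the same order as $\xi$, and let $e:=\Pi_0\eta-\xi$. Write $e=e_\parallel+e_\perp$, where $e_\parallel$ is the projection onto $\mathrm{span}(\eta,\xi)$. Choose a unit vector $\hat e\perp1_n,\eta,\xi$, as a function of $(\eta,\xi)$, such that $e_\perp=\|e_\perp\|\hat e$. Define $\theta:=\|M\hat e\|^2$ and the unit vector $\omega$ by
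$$M\hat e=\theta\hat e+\{\theta(1-\theta)\}^{1/2}\omega.$$

Given $(\eta,\xi)$, invariance shows that $W$ is uniform among the $m$-dimensional subspaces of $H$ that contain $\eta$ and $\xi$. Conditionally, therefore, $\theta\sim\mathrm{Beta}\big(\frac{m-2}2,\frac p2\big)$, and $\omega$ is independent of $\theta$ and uniform on the unit sphere of $\{1_n,\eta,\xi,\hat e\}^\perp$. Multiply $\omega$ by an independent $\chi_{n-4}$ variable, and add an independent standard Gaussian vector in $\mathrm{span}(1_n,\eta,\xi,\hat e)$. The result is a vector $G\sim N_n(0,I_n)$ that is independent of $(\eta,\xi,\theta)$.

Put $\tau:=(\theta^{-1}-1)^{1/2}\|e\|$, and let $\Pi$ arrange $\eta$ in the same order as
$$\tilde\zeta:=\Pi_0\eta+\tau n^{-1/2}G.$$
Let $u$ be the projection of $\eta$ onto $(\mathcal X+\Pi^\top\mathcal X)^\perp$, and let $u':=\Pi u$. If any step is undefined, put $u=u'=0$. In all cases, $(u,u')$ is a matched pair.

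The purpose of $\tilde\zeta$ is to approximate
$$\zeta:=\xi+e_\parallel+\theta^{-1}Me_\perp=\Pi_0\eta+(\theta^{-1}-1)^{1/2}\|e_\perp\|\,\omega,\tag{S6}$$
which lies in $W$ by the first expression.

Call an event *typical* if its complement has probability at most $Cn^{-c}$. Let $\mathbb P_0$ be the law under which $\eta,\xi,\theta,G$ keep their marginal distributions but are independent. By Lemma S4, events determined by these variables satisfy
$$\mathbb P(\cdot)\le C\,\mathbb P_0(\cdot)^{1/2}.\tag{S7}$$
Replacing $(\xi,G)$ by $(\Pi^*\xi,\Pi^*G)$ preserves $\mathbb P_0$ and $\tau$, and replaces $(e,\Pi)$ by $(\Pi^*e,\Pi^*\Pi)$.

*Step 2: $\Pi\eta$ is close to $W$.* Sorting is a contraction, so (S4) and (S5) give $\mathbb E\|e\|^2=\mathbb E\|\eta^\uparrow-\xi^\uparrow\|^2\le Cn^{-1}\log n$. By Markov's and Chebyshev's inequalities, it is typical that
$$\|e\|\le n^{-1/2+c},\qquad\theta\ge\tfrac15,\qquad|\eta^\top\xi|\le\tfrac12,\qquad\|n^{1/2}\omega-G\|\le n^c.$$
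By (S3), (S7) and the symmetry of $\mathbb P_0$, it is also typical that $|e^\top\eta|\le n^{-2c}\|e\|$. Since $\|\xi+e\|=1$, we have $e^\top\xi=-\|e\|^2/2$. Hence, typically,
$$\|e_\parallel\|\le Cn^{-2c}\|e\|\le Cn^{-1/2-c},\qquad\|\zeta-\tilde\zeta\|\le2\|e_\parallel\|+\tau n^{c-1/2}\le Cn^{-1/2-c}.\tag{S8}$$

The vector $\Pi_0^\top G$ is standard Gaussian and independent of $\eta$. We may therefore write $n^{1/2}\eta=sJG_1$, where $G_1$ is standard Gaussian and independent of $\Pi_0^\top G$, and $s:=n^{1/2}/\|JG_1\|$. Typically $s\in[1/2,2]$ and $\tau/s\le n^{-2/5}$. Lemma S5 then gives, typically,
$$n^{1/2}\|\Pi\eta-\tilde\zeta\|=s\,\big\|G_1^\uparrow-\big(G_1+(\tau/s)\Pi_0^\top G\big)^\uparrow\big\|\le2n^{-c}.$$
Together with (S8), this shows that typically
$$\|\Pi\eta-\zeta\|\le Cn^{-1/2-c}.\tag{S9}$$

*Step 3: the final projection is small.* The space $\mathcal X_0:=\mathcal X\cap H$ contains the unit vector
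$$x_0:=(1-\theta)^{-1/2}(I_n-M)\hat e=(1-\theta)^{1/2}\hat e-\theta^{1/2}\omega.$$
By Step 2, $x_0$ is typically within $Cn^{-2c}$ of
$$\tilde x:=(1-\theta)^{1/2}e/\|e\|-\theta^{1/2}n^{-1/2}JG\in H.$$
The symmetry of $\mathbb P_0$ sends $\tilde x$ to $\Pi^*\tilde x$ and fixes $\Pi^\top\tilde x$. By (S3) and (S7), it is typical that $|\tilde x^\top\Pi^\top\tilde x|\le\|\tilde x\|^2/4$, and hence that $|x_0^\top\Pi x_0|\le1/2$. The same symmetry shows that $\Pi$ is uniform under $\mathbb P_0$, so its expected number of cycles under $\mathbb P_0$ is at most $1+\log n$. By (S7), it typically has at most $n^{1/2}$ cycles.

Condition on $(\eta,\xi,\theta,\omega,G)$. This determines $\Pi$ and $x_0$. By invariance, $\mathcal X_0$ is then the sum of $\mathbb Rx_0$ and a uniform $(p-1)$-dimensional subspace of $\{1_n,\eta,\xi,\hat e,\omega\}^\perp$. Lemma S6, applied to $\Pi^\top$, shows that typically
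$$\|x'\|\le C\|x+\Pi^\top x'\|\qquad\text{for all }x,x'\in\mathcal X_0.$$
Now $\eta-u$ is the projection of $\eta$ onto $\mathcal X_0+\Pi^\top\mathcal X_0$. Since $\eta,\zeta\in W$, we have $\eta^\top(x+\Pi^\top x')=(\Pi\eta-\zeta)^\top x'$. Thus, typically,
$$\|u-\eta\|\le C\|\Pi\eta-\zeta\|\le Cn^{-1/2-c}.\tag{S10}$$

*Step 4: uniformity in $y$.* For $y\in\mathcal S(W)$, the first expression in (S6) gives
$$(u'-\xi)^\top y=\{\Pi(u-\eta)\}^\top y+(\Pi\eta-\zeta)^\top y-(\theta^{-1}-1)e_\parallel^\top y+\theta^{-1}e^\top y.$$
Write $\bar e:=e/\|e\|$. By (S8)–(S10), on one typical event that does not depend on $y$,
$$|(u-\eta)^\top y|+|(u'-\xi)^\top y|\le Cn^{-1/2-c}+5n^{-1/2+c}|\bar e^\top y|.$$
With $\Sigma:=\mathbb E_D(\bar e\bar e^\top)$, Markov's inequality gives $\mathbb P_D(|\bar e^\top y|>n^{-2c})\le n^{4c}\|\Sigma\|_{\mathrm{op}}$ for every $y\in\mathcal S(W)$.

Let $(\eta',\xi',\bar e')$ be a conditionally independent copy of $(\eta,\xi,\bar e)$ given the design. If $\xi$ were uniform on $\mathcal S(H)$ and independent of $(\eta,\eta',\xi')$, then $\bar e$ would be exchangeable given these three vectors. By (S3), the fourth moment of $\bar e^\top\bar e'$ would then be at most $1/(n-1)$. Lemma S4 therefore yields
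$$\mathbb E\|\Sigma\|_{\mathrm{op}}^2\le\mathbb E\,\mathrm{tr}(\Sigma^2)=\mathbb E(\bar e^\top\bar e')^2\le Cn^{-1/2}.$$
Take $\Delta$ to be $n^{4c}\|\Sigma\|_{\mathrm{op}}$ plus the conditional probability that the typical event fails. Since $4c-1/4<-c$, we have $\mathbb E\Delta\le Cn^{-c}$. ∎

Put $L:=n^{1/100}$ and $\rho(t):=\min\{1,(2-|t|)_+\}$. Define $w(y):=\rho(L^{-1}\log\|My\|)$, with $w(y):=0$ for $y\in\mathcal X$. Then $w=1$ on the set appearing in (3). Theorem 4 will follow from a more general approximation result.

**Theorem S3.** *Let $h:[0,1]\to\mathbb R$ be continuous and let $\delta>0$. For each design there is a continuous balanced function $\psi$ such that, uniformly in $p\le(1/2-\kappa)n$,*
$$\mathbb P\bigg[\sup_{y\in\mathbb R^n}\Big|\psi(y)-w(y)\Big\{h(\mathsf p(y))-\int_0^1h\Big\}\Big|>\delta\bigg]\to0.$$

*Proof.* Let $\ell(t):=\int_0^t\rho(s/L)\,ds$ and $g(x):=\ell(\log|x|)$, extended continuously to $x=0$. The function $g$ is bounded and has total variation $6L$. With $(u,u')$ from Proposition S2, define
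$$\psi_a(y):=\mathbb E_D\big\{g(\|\Gamma_a\|u^\top y)-g(\|\Gamma_a\|u'^\top y)\big\}.$$
This function is continuous and balanced for every design.

We first pass from the coupling to Kolmogorov distances. If $V$ has a density bounded by $B$, then for any random variable $U$ and any $t>0$,
$$d_{\mathrm K}(U,V)\le\mathbb P(|U-V|>t)+Bt.$$
Given the design, $\Gamma_a^\top y$ is a centred normal variable with variance
$$s_a(y)^2:=\|Ry\|^2+(ad/q)\|(M-R)y\|^2\in\big[\|My\|^2,\ Cn\|My\|^2\big].$$
For $y\in\mathcal S(W)$, it therefore has a density bounded by $1$. The density of $\|\Gamma_a\|\xi^\top y$ is bounded by $m^{1/2}\mathbb E\|\Gamma_a\|^{-1}\le C$. Also, $\mathbb P_D(\|\Gamma_a\|>n^{1/2+c/2})\le Cn^{-c}$. By Proposition S2, the conditional laws satisfy
$$d_{\mathrm K}\big(\|\Gamma_a\|u^\top y,\ \Gamma_a^\top y\big)+d_{\mathrm K}\big(\|\Gamma_a\|u'^\top y,\ \|\Gamma_a\|\xi^\top y\big)\le2\Delta+Cn^{-c/2}.$$
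The Kolmogorov distance is scale-invariant, so this holds for all $y\notin\mathcal X$. Integration by parts gives
$$\big|\psi_a(y)-\mathbb E_D\{g(\Gamma_a^\top y)-g(\|\Gamma_a\|\xi^\top y)\}\big|\le CL(\Delta+n^{-c/2}).\tag{S11}$$

Next, both $\log|\Gamma_a^\top y|$ and $\log(\|\Gamma_a\||\xi^\top y|)$ differ from $\log\|My\|$ by a variable with conditional second moment at most $C\log^2n$. Since $\ell'$ is $(1/L)$-Lipschitz, a first-order expansion of $\ell$ at $\log\|My\|$ shows that the expectation in (S11) equals
$$w(y)\Big\{\log\frac{s_a(y)}{\|My\|}-\mathbb E\log\|\Gamma_a\|+\nu_m\Big\}+O(L^{-1}\log^2n),\tag{S12}$$
uniformly in $y$, where $\nu_m$ depends only on $m$.

Define $k_a(f):=\log\{(1+af)/(1+f)\}$, a continuous function on $[0,\infty]$. Then
$$2\log\frac{s_a(y)}{s_1(y)}=k_a(\mathsf F(y)),\qquad2\log\frac{\|\Gamma_a\|}{\|\Gamma_1\|}=k_a(\mathsf F^*),$$
where $\mathsf F^*:=\mathsf F(G_*)\sim F_{q,d}$. Subtracting the versions of (S11) and (S12) with $a=1$, we obtain
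$$\mathbb E\sup_y\big|2\{\psi_a(y)-\psi_1(y)\}-w(y)\{k_a(\mathsf F(y))-\mathbb Ek_a(\mathsf F^*)\}\big|\le Cn^{-1/100}\log^2n.\tag{S13}$$
For $y\in\mathcal X$, both terms vanish.

In the variable $x=f/(1+f)\in[0,1]$, we have $k_a=\log\{1+(a-1)x\}$. Differentiating repeatedly in $a$ at $a=1$ shows that the closed span of the functions $k_a$ contains all positive powers of $x$. Together with the constants, they therefore span a dense subspace of $C[0,\infty]$.

Let $\bar F_n$ be the survival function of $F_{q,d}$. It converges uniformly to that of $\chi_q^2/q$. Hence there is a fixed finite linear combination $k$ of constants and functions $k_a$ with $\|k-h\circ\bar F_n\|_\infty\le\delta/4$ for all large $n$. We have $\mathsf p=\bar F_n(\mathsf F)$ and $\mathbb Eh(\bar F_n(\mathsf F^*))=\int_0^1h$. By (S13), the corresponding linear combination of the functions $2(\psi_a-\psi_1)$ has the required property. ∎

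*Proof of Theorem 4.* Fix $k\ge1$, and let $h_j(t):=\binom kjt^j(1-t)^{k-j}$ for $j=0,\dots,k$. These functions are non-negative, sum to one and each have integral $1/(k+1)$. Apply Theorem S3 to each, with $\delta=1/\{2k(k+1)\}$, and subtract from each resulting function the average of all $k+1$ of them. We obtain balanced functions $\Psi_0,\dots,\Psi_k$ that sum to zero and, with probability tending to one, satisfy
$$\max_j\sup_y\Big|\Psi_j(y)-w(y)\Big\{h_j(\mathsf p(y))-\frac1{k+1}\Big\}\Big|\le\frac1{k(k+1)}.\tag{S14}$$

For any design, let $t_D$ be the largest number in $[0,1]$ for which all the functions $P_j:=(k+1)^{-1}+t_D\Psi_j$ are everywhere non-negative. Given $y$, draw $I\in\{0,\dots,k\}$ with probabilities $P_j(y)$ and an independent $U\sim\mathrm{Unif}[0,1]$, and put
$$\tilde{\mathsf p}(y):=\frac{I+U}{k+1}.$$
Under $H_0$, we have $\mathbb EP_j(Y)=1/(k+1)$ for every $j$. Thus $\tilde{\mathsf p}(Y)$ is uniform, which proves (a).

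If (S14) holds, then $\Psi_j\ge-1/k$, so $t_D\ge k/(k+1)$. Whenever $w(y)=1$, it follows that $\sum_j|P_j(y)-h_j(\mathsf p(y))|\le3/k$. Comparing $I$ with a $\mathrm{Bin}(k,\mathsf p(y))$ variable gives
$$\mathbb E|\tilde{\mathsf p}(y)-\mathsf p(y)|\le\frac3k+\frac{k^{1/2}/2+1}{k+1}\le5k^{-1/2}.$$
Now let $k=k_n\to\infty$ slowly enough that (S14) still holds with probability tending to one, uniformly in $p$. This proves (b). For the finitely many small $n$ that were excluded, take $\delta_n=1$ and $\tilde{\mathsf p}=U$. ∎

*Proof of Corollary 5.* Visibility depends on $X$ only through $\mathcal X$, which has the same law as for a standard Gaussian design. If $\gamma>1/2$, then Theorem 1 and Corollary 2 give $\mathrm{Pow}_n(\lambda)\le\alpha$ almost surely for large $n$. The constant test attains this bound.

Let $\gamma<1/2$. An exact test has level $\alpha$ when $Y\sim N_n(0,I_n)$. The alternatives include all mean vectors of norm $\lambda^{1/2}$ in $\mathrm{Im}(M-R)$. Against their uniform mixture, the Neyman–Pearson test rejects when $\|(M-R)Y\|^2>c_\alpha$. Hence $\mathrm{Pow}_n(\lambda)\le\mathbb P\{\chi_q^2(\lambda)>c_\alpha\}$.

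For the lower bound, use the exact test that rejects when $\tilde{\mathsf p}(Y)\le\alpha$. Under all the alternatives in question, $\|MY\|^2\sim\chi_m^2(\lambda)$ and $\mathsf F(Y)$ has the same non-central $F$-distribution. So the condition in (3) holds with probability tending to one, and $\mathsf p(Y)$ has a continuous limiting law. By Theorem 4(b), the worst-case power of this test converges in probability to that of the $F$-test, namely $\mathbb P\{\chi_q^2(\lambda)>c_\alpha\}$. ∎

### S1.4 Auxiliary results and proofs

We continue to assume that $p\le(1/2-\kappa)n$ and that $n$ is sufficiently large.

**Lemma S4.** *Let $v_1,\dots,v_k\in W$, with $k\le3$, be almost surely linearly independent. Suppose that the law of $(M,v_1,\dots,v_k)$ is invariant under orthogonal maps fixing $1_n$, and that $\xi$ is conditionally uniform on $\mathcal S(W)$. Let $\mathbb E_0$ denote expectation when $\xi$ is instead uniform on $\mathcal S(H)$ and independent of $(v_1,\dots,v_k)$. Then every non-negative function $f$ of $(v_1,\dots,v_k,\xi)$ satisfies $\mathbb Ef\le C(\mathbb E_0f^2)^{1/2}$.*

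*Proof.* Condition on $v_1,\dots,v_k$, and let $V$ be their span. Both conditional laws of $\xi$ are invariant under orthogonal maps that fix $1_n$ and each vector in $V$. Their likelihood ratio is therefore that of the projections of $\xi$ onto $V$.

A $k$-dimensional projection of a uniform unit vector in $\mathbb R^j$ has density $c_j(1-\|x\|^2)^{(j-k-2)/2}$ on the unit ball, where $c_j\asymp j^{k/2}$. Our two laws correspond to $j=m$ and $j=n-1$. The second moment of the likelihood ratio under $\mathbb E_0$ is thus
$$\frac{c_m^2}{c_{n-1}\,c_{2m-n+1}}.$$
This is bounded because $2m-n+1=n-2p-1\ge2\kappa n-1$. The result follows from the Cauchy–Schwarz inequality. ∎

The next lemma shows that sorting absorbs most of a small random perturbation.

**Lemma S5.** *Let $G,G'\sim N_n(0,I_n)$ be independent. With probability at least $1-C/n$,*
$$\sup_{0\le\tau\le n^{-2/5}}\big\|(G+\tau G')^\uparrow-G^\uparrow\big\|\le n^{-1/25}.$$

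*Proof.* Put $B:=2(\log n)^{1/2}$ and $x_\tau:=(G+\tau G')^\uparrow-G^\uparrow$. With probability at least $1-4/n$, all coordinates of $G$ and $G'$ lie in $[-B,B]$, and then $\|x_\tau\|_\infty\le\tau B$.

Let $N_\tau(t):=\#\{i:G_i+\tau G_i'\le t\}$. The difference $N_\tau(t)-N_0(t)$ is a sum of $n$ independent terms in $\{-1,0,1\}$. Each is non-zero with probability at most $\tau$, and has mean of modulus
$$\big|\Phi\big(t(1+\tau^2)^{-1/2}\big)-\Phi(t)\big|\le\tau^2.$$
By Bernstein's inequality and a union bound, with probability at least $1-C/n$ we have $|N_\tau(t)-N_0(t)|\le Cn^{3/10}B$ for all $\tau\in[0,n^{-2/5}]$ and $t\in[-3B,3B]$ that are multiples of $1/n$.

For such $\tau$,
$$\|x_\tau\|_1=\int|N_\tau(t)-N_0(t)|\,dt\le Cn^{3/10}B^2.$$
Indeed, the integrand vanishes outside $[-2B,2B]$, and by monotonicity of $N_\tau$ and $N_0$, rounding $t$ down to the grid changes the integral by at most $2$. Hence $\|x_\tau\|^2\le\|x_\tau\|_1\|x_\tau\|_\infty\le Cn^{-1/10}B^3$. Finally, changing $\tau$ by at most $1/n$ changes $\|x_\tau\|$ by at most $Bn^{-1/2}$. ∎

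The last lemma bounds the angle between the nuisance space and its permuted copy.

**Lemma S6.** *Let $\Pi$ have at most $n^{1/2}$ cycles, let $\mathcal K$ be a five-dimensional subspace of $\mathbb R^n$, and let $x_0\in\mathcal S(\mathcal K)$ satisfy $|x_0^\top\Pi x_0|\le1/2$. Let $\mathcal X_1$ be a uniform $(p-1)$-dimensional subspace of $\mathcal K^\perp$. With probability at least $1-2e^{-n/2}$,*
$$\|x'\|\le C\|x+\Pi x'\|\qquad\text{for all }x,x'\in\mathbb Rx_0+\mathcal X_1.$$

*Proof.* The case $p=1$ is immediate, so let $p\ge2$. Write $\mathcal X_1=\mathrm{Im}(QA)$, where $Q$ projects onto $\mathcal K^\perp$ and $A\in\mathbb R^{n\times(p-1)}$ has independent $N(0,1/n)$ entries. With probability at least $1-e^{-n/2}$, we have $\|A\|_{\mathrm{op}}\le3$. Write $x=sx_0+QAv$ and $x'=s'x_0+QAv'$.

A cycle of length $l$ contributes the eigenvalues $\cos(2\pi j/l)$, $j=1,\dots,l$, to $S:=(\Pi+\Pi^\top)/2$. So at most $2\kappa n/\pi+2n^{1/2}$ eigenvalues of $S$ exceed $\cos\kappa$ in modulus. Let $Q'$ project onto the orthogonal complement of the span of their eigenvectors and $\mathcal K+\Pi\mathcal K$. Then $Q'$ has rank at least $(1-\kappa)n$, and
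$$Q'(x+\Pi x')=Q'(Av+\Pi Av').$$

If $\|(v,v')\|=1$, this Gaussian vector has covariance
$$n^{-1}Q'\{I_n+2(v^\top v')S\}Q'\succeq n^{-1}(1-\cos\kappa)Q'.$$
Bounding its density shows that it has norm at most $t$ with probability at most $(Ct)^{(1-\kappa)n}$, provided that $Ct\le1$. The unit sphere in $\mathbb R^{2p-2}$ has a $(t/10)$-net with at most $(30/t)^{(1-2\kappa)n}$ points. For a sufficiently small $t=t(\kappa)$, with probability at least $1-e^{-n}$ the norm exceeds $t$ at every point of the net.

When $\|A\|_{\mathrm{op}}\le3$, the linear map above has operator norm at most $5$. On both events, therefore,
$$\|x+\Pi x'\|\ge(t/2)\|(v,v')\|\qquad\text{for all }s,s',v,v'.$$
The assumption on $x_0$ now gives
$$|s'|/2\le\|sx_0+s'\Pi x_0\|\le\|x+\Pi x'\|+5\|(v,v')\|\le C\|x+\Pi x'\|.$$
Since $\|x'\|\le|s'|+3\|v'\|$, the result follows. ∎
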